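\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Totally umbilic surfaces in Riemannian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the totally umbilic surfaces of an arbitrary Riemannian 3-manifold, locally on an open dense set. Either the metric is conformal to the product of a surface and a line, and the totally umbilic surfaces are known explicitly, or at most eight of them pass through each point. We construct a smooth metric showing that this pointwise bound is optimal.
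\end{abstract}
\maketitle

\section{Introduction}

A 3-dimensional space form has a four-parameter family of totally umbilic surfaces, while the Heisenberg space has none, as A. Sanini showed in \cite{Sa}. R. Souam and E. Toubiana \cite{ST} extended this non-existence result to the homogeneous manifolds $\mathbb M^3(\kappa,\tau)$ with $\tau(\kappa-4\tau^2)\neq0$. They also found all the totally umbilic surfaces of $\mathbb S^2\times\R$, $\mathbb H^2\times\R$ and $Sol$. J. M. Manzano and R. Souam \cite{MS} completed the classification in homogeneous 3-manifolds; for the totally geodesic case see also \cite{Ts} and \cite{Ni}. Without homogeneity, R. Souam and J. Van der Veken \cite{SV} treated Riemannian products with a line, as well as totally geodesic surfaces in 3-manifolds with a unit Killing field.

All these results assume that the ambient space has symmetries. Here we make no assumption on it. We use two polynomials on each tangent space, of degrees two and four, formed from the Cotton--York tensor and its first derivative. A point is called \emph{regular} when they have no common factor.

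In section \ref{s.bound} we prove (Theorem \ref{bound}) that at most eight totally umbilic surfaces pass through a regular point. The first step is the integrability argument of \cite{ST} and \cite{MS}, written for a general metric. In section \ref{s.product} we show (Theorem \ref{product}) that a manifold without regular points is, on an open dense set, locally conformal to the product of a surface and a line.

In section \ref{s.class} we deduce the local classification (Theorem \ref{class}). Near each point of an open dense set, either the metric is conformal to a product and we list the totally umbilic surfaces, or these surfaces are the pieces of leaves of $k\leq8$ foliations.

In section \ref{s.eight} we construct a smooth metric with exactly eight totally umbilic surfaces through a regular point (Theorem \ref{eight}). Thus Theorem \ref{bound} cannot be improved. This does not determine the largest possible number $k$ of \emph{foliations}: we only know that it lies between two and eight.

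Finally, in section \ref{s.appl} we prove that $k\leq 2$, which is optimal, when there are two independent conformal Killing fields. We also recover results of \cite{ST}.

Metrics are smooth. Surfaces are connected and of class $C^3$, and surfaces through a point are counted as germs of embedded surfaces.

\section{Totally umbilic surfaces through a regular point}\label{s.bound}

Let $(M,g)$ be a Riemannian 3-manifold with connection $\nb$. All our arguments are local, so we fix an orientation and write $\wedge$ for the cross product. Let $P=\mathrm{Ric}-\frac14\mathrm{scal}\,g$ be the Schouten tensor. The Cotton--York tensor $C$ is defined by
\[
C(X\wedge Y,Z)=(\nb_XP)(Y,Z)-(\nb_YP)(X,Z).
\]
It is symmetric, trace-free and divergence-free. It becomes $e^{-\varphi}C$ when $g$ is replaced by $e^{2\varphi}g$, and it vanishes if and only if $g$ is locally conformally flat, see \cite{Mo}. We also regard $C$ as an endomorphism.

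Let $S$ be a smooth surface with unit normal $N$. Write $\nb_XN=\lambda X+A^\circ X$ with $A^\circ$ trace-free. The traced Codazzi equation reads $P(\cdot,N)=\dv A^\circ-d\lambda$ on $S$. Its exterior derivative, evaluated on a positive orthonormal tangent frame, gives
\begin{equation}\label{general}
C(N,N)=d(\dv A^\circ)(e_1,e_2)+P(e_1,A^\circ e_2)-P(e_2,A^\circ e_1).
\end{equation}

Suppose now that $S$ is totally umbilic. For $X$ tangent to $S$ we have
\begin{equation}\label{system}
\nb_XN=\lambda X,\qquad X(\lambda)=-P(X,N).
\end{equation}
These equations hold for $C^3$ surfaces and imply their smoothness. Along a unit speed geodesic $\gamma$ of $S$, together with $\nb_{\gamma'}\gamma'=-\lambda N$, they form a system of ordinary differential equations. Hence \emph{the germ of $S$ at $p$ is determined by $N(p)$ and $\lambda(p)$}. By (\ref{general}) we have $C(N,N)=0$ on $S$, and differentiating we get
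\begin{equation}\label{first}
(\nb_XC)(N,N)+2\lambda\, C(X,N)=0,\qquad X\perp N.
\end{equation}
Taking $X=N\wedge CN$, we see that $N$ is a common zero of
\[
Q_2(N)=C(N,N)\qquad\text{and}\qquad Q_4(N)=(\nb_{N\wedge CN}C)(N,N).
\]
In unimodular Lie groups, $Q_2=0$ is the quadratic equation for the angle functions obtained in \cite[Section 3]{MS}.

We say that $p\in M$ is \emph{regular} if $Q_2$ and $Q_4$ have finitely many common zeros in the complex projective plane of $T_pM\otimes\mathbb C$. This is an open condition. It is conformally invariant: a conformal change alters $(\nb_XC)(N,N)$, up to a positive factor, by multiples of $C(N,N)$, $C(X,N)$ and $\la X,N\ra$, and the last two vanish for $X=N\wedge CN$.

\begin{thm}\label{bound}
At most eight totally umbilic surfaces pass through a regular point of a Riemannian 3-manifold.
\end{thm}

\begin{proof}
By B\'ezout's theorem, $Q_2$ and $Q_4$ have eight common zeros counted with multiplicity. Let $N$ be a real one, of unit length.

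If $CN\neq0$, this vector is orthogonal to $N$, and (\ref{first}) with $X=CN$ determines $\lambda$. So at most one surface has normal $N$.

If $CN=0$, then $N$ is a singular point of the conic $Q_2=0$, and it has multiplicity at least two. Since $C\neq0$, there is a unit vector $X\perp N$ with $C(X,X)\neq0$. Differentiate (\ref{first}) along the geodesic of $S$ with initial velocity $X$. The derivative of $\lambda$ has coefficient $2C(X,N)=0$, and we obtain
\[
2\lambda^2C(X,X)+a\lambda+b=0,
\]
where $a$ and $b$ depend only on $N$, $X$ and the metric. So at most two surfaces have normal $N$.
\end{proof}

\section{Manifolds without regular points}\label{s.product}

We say that $g$ is a \emph{conformal product} near $p$ if a neighbourhood of $p$ is conformal to an open subset of a Riemannian product $\Sigma^2\times\R$. The cylinders over the geodesics of $\Sigma$ then give infinitely many totally umbilic surfaces through $p$, so $p$ is not regular.

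We shall use the following standard fact. A conformal Killing field $\xi$ without zeros is a unit Killing field for $g/|\xi|^2$. In that metric
\begin{equation}\label{killing}
\nb_X\xi=\tau\, X\wedge\xi
\end{equation}
for some function $\tau$, which vanishes exactly where the \emph{twist} $\xi^\flat\wedge d\xi^\flat$ does. So if the twist vanishes identically, $\xi$ is parallel and $g$ is a conformal product.

\begin{thm}\label{product}
In any Riemannian 3-manifold, the regular points and the points near which the metric is a conformal product together form an open dense set.
\end{thm}

\begin{proof}
Let $U$ be a nonempty open set without regular points. It suffices to show that $g$ is a conformal product near some point of $U$, so we may shrink $U$ freely. If $C\equiv0$ on $U$ there is nothing to prove. Otherwise we may assume that $C$ does not vanish and, after a conformal change, that $|C|$ is constant. We may also assume that one of the following cases holds throughout $U$.

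\medskip\noindent\textbf{Case 1:} \emph{the eigenvalues of $C$ are distinct and nonzero.}
Fix a point and define $V(N)$ by $\la V(N),X\ra=(\nb_XC)(N,N)$, so that $Q_4=\det(N,CN,V(N))$. The complex conic $Q_2=0$ is smooth, so $Q_4$ vanishes on it. It contains no eigenvector of $C$. Therefore, on this conic, $V(N)$ is a combination of $N$ and $CN$ whose coefficients are holomorphic and homogeneous of degree one. On a smooth conic such functions are restrictions of linear forms. Thus there are complex vectors $\alpha,\beta,\gamma$ such that, for all $X$ and $N$,
\[
(\nb_XC)(N,N)=\la\alpha,N\ra\la X,N\ra+\la\beta,N\ra C(X,N)+\la\gamma,X\ra C(N,N).
\]
The conditions $\tr C=0$ and $\dv C=0$ give
\[
\alpha+C\beta=0,\qquad 2\alpha+\tfrac12C\beta+C\gamma=0,
\]
whence $\gamma=\frac32\beta$. Moreover
\[
0=\la\nb_XC,C\ra=\la C\alpha+C^2\beta+|C|^2\gamma,X\ra=|C|^2\la\gamma,X\ra .
\]
So $\alpha=\beta=\gamma=0$ and $C$ is parallel on $U$. Its eigenvectors form a parallel frame, so the metric is flat and $C=0$. This is a contradiction.

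\medskip\noindent\textbf{Case 2:} \emph{$C$ has a double eigenvalue.}
Up to a constant factor, $C=3\,\xi\otimes\xi-g$ for a unit field $\xi$. For $N=\nu\xi+v$ with $v\perp\xi$ we find, up to constant factors,
\begin{equation}\label{axial}
Q_2=2\nu^2-|v|^2,\qquad Q_4=\nu^2\la\nb_{v\wedge\xi}\xi,v\ra .
\end{equation}
Again $Q_4$ vanishes on the conic, so $\nb_X\xi$ is proportional to $X$ for every $X\perp\xi$. Hence $\xi^\perp$ is integrable with totally umbilic leaves. This forces $C(\xi,\xi)=0$, a contradiction.

\medskip\noindent\textbf{Case 3:} \emph{$\det C=0$.}
Up to a constant factor, $C=e_1\otimes e_2+e_2\otimes e_1$ with $e_1,e_2$ orthonormal, and the conic is the union of the lines $e_1^\perp$ and $e_2^\perp$. At each point $Q_4$ vanishes on one of them. These two conditions are closed, so after shrinking $U$ we may assume that $Q_4$ vanishes on $e_1^\perp$ everywhere. For $N\perp e_1$ we have
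\[
Q_4(N)=2\la N,e_2\ra^2\la\nb_{N\wedge e_1}e_1,N\ra .
\]
As before, $e_1^\perp$ is tangent to a totally umbilic foliation. The flow along the orthogonal curves maps leaves conformally onto leaves. So, after another conformal change,
\[
g=dt^2+g_t,\qquad g_t=e^{2u(x,y,t)}(dx^2+dy^2),
\]
and $C$ vanishes on the tangent planes of the leaves $\{t=\mathrm{const}\}$.

Put $\lambda=u_t$, let $K$ be the curvature of $g_t$ and let $JX=\partial_t\wedge X$. For $X,Y$ tangent to a leaf,
\begin{gather*}
P(X,Y)=\tfrac12(K-\lambda^2)\la X,Y\ra,\qquad P(\partial_t,X)=-X(\lambda),\\
P(\partial_t,\partial_t)=-\lambda_t-\tfrac12(K+\lambda^2).
\end{gather*}
Inserting this in the definition of $C$, and using its symmetry, we get
\begin{equation}\label{leaf}
C(JX,Y)=\Hess^\circ\!\lambda\,(X,Y),\qquad C(JX,\partial_t)=\tfrac12X(K),
\end{equation}
where $\Hess^\circ$ is the trace-free Hessian for $g_t$. Thus $\Hess^\circ\!\lambda=0$ on each leaf. Since $C\neq0$, the function $K$ has no critical point on any leaf.

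If $\lambda$ depends only on $t$, then $u=u_1(t)+u_2(x,y)$ and $g$ is a conformal product. Otherwise we may assume that the field $W_t=J\nabla\lambda$, where $\nabla$ is the gradient for $g_t$, has no zeros. It is a Killing field of $g_t$ and $W_t(\lambda)=0$. We differentiate $\mathcal L_{W_t}g_t=0$ with respect to $t$. As $\partial_tg_t=2\lambda g_t$, we find that $\partial_tW_t$ is also a Killing field of $g_t$. Both fields are tangent to the level curves of $K$, so they are proportional, and the ratio of two proportional Killing fields is constant. Hence $W_t=a(t)W$ with $W$ independent of $t$. The field $W$ is a Killing field of $g$. Its twist vanishes, because $W^\flat$ is $e^{2u}$ times a 1-form in $x$ and $y$. So $g$ is a conformal product.
\end{proof}

Case 3 should be compared with \cite{AFGR} and \cite{AFG}. It is shown there that a conformal product has $\det C=0$, with its factor $\R$ along $e_1$ or $e_2$, and a criterion is given for each of these directions to be such a factor.

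\begin{cor}
Suppose that at least nine totally umbilic surfaces pass through each point of a set $E\subset M$. Assume either that $E$ is dense, or that $M$ is connected and real analytic and $E$ has positive measure. Then the metric is a conformal product near each point of an open dense set.
\end{cor}

\begin{proof}
By Theorem \ref{bound}, no point of $E$ is regular. The non-regular points form a closed set, which is an analytic subset in the second case. So there are no regular points, and Theorem \ref{product} applies.
\end{proof}

\section{Local classification of totally umbilic surfaces}\label{s.class}

\begin{thm}\label{class}
Let $M$ be a Riemannian 3-manifold. Each point of an open dense subset of $M$ has a connected neighbourhood $U$ of one of the following types.
\begin{enumerate}
\item $U$ is conformal to an open subset of $\R^3$. Its totally umbilic surfaces are the pieces of planes and spheres.
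\item $U$ is conformal to a product $\Sigma\times I$, with $I$ an interval. Its totally umbilic surfaces are the pieces of slices $\Sigma\times\{t\}$ and of cylinders over geodesics of $\Sigma$.
\item The metric of $U$ is conformal to $dt^2+dz^2+f(z)^2dy^2$. Its totally umbilic surfaces are the pieces of cylinders in the direction $\partial_t$ over geodesics of $dz^2+f^2dy^2$, and of cylinders in the direction $\partial_y$ over geodesics of $f^{-2}(dt^2+dz^2)$.
\item All points of $U$ are regular. Its totally umbilic surfaces are the pieces of leaves of $k$ pairwise transverse smooth foliations, where $0\leq k\leq8$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{product}, it suffices to treat the regular set and the products.

On an open dense part of the regular set, the number of distinct complex zeros of $(Q_2,Q_4)$ is locally constant, and hence so are their multiplicities. The zeros then vary smoothly. Indeed, in generic projective coordinates, each coordinate of a zero is a root of constant multiplicity of a resultant with smooth coefficients. So the real zeros are locally given by at most eight smooth unit fields $\pm N_i$. Let $Z_i$ be the closed set where $\nb_XN_i$ is proportional to $X$ for all $X\perp N_i$. A totally umbilic surface has normal $\pm N_i$ for some $i$, and so lies in $Z_i$. In the interior of $Z_i$, the distribution $N_i^\perp$ defines a totally umbilic foliation. Away from the boundaries of the sets $Z_i$, which are nowhere dense, we obtain type (4).

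Now consider $\Sigma\times I$, where we argue as in \cite{ST} and \cite{SV}. Let $K$ be the curvature of $\Sigma$. By (\ref{leaf}), we have type (1) where $K$ is locally constant. So assume $\nabla K\neq0$, and set
\[
E=\nabla K/|\nabla K|,\qquad F=JE,\qquad \kappa=\la\nabla_FE,F\ra .
\]
Let $S$ be totally umbilic and put $\nu=\la N,\partial_t\ra$. If $\nu$ vanishes on an open subset of $S$, this subset is a cylinder over a geodesic. Then so is $S$, since germs are determined by $N$ and $\lambda$. Otherwise $\nu\neq0$ on a dense subset of $S$. By (\ref{leaf}), the equation $C(N,N)=0$ reads $\nu\la N,F\ra=0$. So $F$ is tangent to $S$ and $N=\nu\partial_t+\mu E$. Differentiating $\la N,F\ra=0$ in the directions $\nu E-\mu\partial_t$ and $F$ gives
\[
\mu\nu\,\nabla_EE=0,\qquad\lambda=\mu\kappa .
\]
By (\ref{system}) we have $F(\nu)=F(\lambda)=0$. Therefore the part of $S$ where $\mu\nu\neq0$ projects into the closed set $Z=\{\nabla_EE=0,\ F(\kappa)=0\}\subset\Sigma$.

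Outside $Z$ we get $\mu=0$, so $S$ is a piece of a slice. This is type (2). In the interior of $Z$, the metric of $\Sigma$ is locally $dz^2+f(z)^2dy^2$ with $E=\partial_z$, and $S$ is tangent to $\partial_y$. Since $f^{-2}g=dy^2+f^{-2}(dt^2+dz^2)$ is a product, $S$ is a cylinder over a geodesic of the second factor. This is type (3). All the surfaces listed are totally geodesic for a conformal metric, except the spheres in (1), so they are totally umbilic.
\end{proof}

\section{Eight totally umbilic surfaces through a point}\label{s.eight}

\begin{thm}\label{eight}
There is a smooth metric near the origin of $\R^3$ for which the origin is regular and lies on exactly eight totally umbilic surfaces.
\end{thm}

We construct the Taylor series of the metric and of the surfaces term by term, and then correct the metric by a tensor vanishing to infinite order. The terms of degree at least four in $C$ meet no obstruction. In degree three there is one scalar obstruction, and we show that it changes sign.

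Let $G$ be the group of the four diagonal matrices in $SO(3)$. Let $\cP_m$ be the space of $G$-invariant homogeneous polynomials of degree $m$. Let $\cT_m$ be the space of $G$-invariant symmetric 2-tensors whose coefficients are homogeneous polynomials of degree $m$. A tensor is called \emph{TT} if its Euclidean trace and divergence vanish. We identify a vector $b\in\R^3$ with the tensor $\mathrm{diag}(b_1,b_2,b_3)$.

Fix $c\in\R^3$ with $0<c_1<c_2$ and $c_1+c_2+c_3=0$. Let $n,n'$ be linearly independent vectors, orthogonal to $c$ and with positive entries. Put $N=(\sqrt{n_1},\sqrt{n_2},\sqrt{n_3})$ and define $N'$ likewise. The $G$-orbits of $N$ and $N'$ give eight distinct points of the smooth conic $\sum c_iN_i^2=0$, so no three of them are collinear. For $T\in\cT_m$ set
\[
\rho(T)=\big(T(N,N)|_{N^\perp},\ T(N',N')|_{N'^\perp}\big).
\]
This is a pair of binary forms of degree $m$. Finally, define $\cR:\cT_m\to\cP_m$ by
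\[
\cR(T)=(2m+4)\la x,\dv T\ra-|x|^2\dv\dv T-(m+2)(m+3)\tr T .
\]

\subsection{Prescribing a TT tensor on eight planes}

\begin{lem}\label{onto}
For $m\geq3$, every pair of binary forms of degree $m$ equals $\rho(T)$ for some $T\in\cT_m$. If $\cR(T)=0$, there is a TT tensor in $\cT_m$ with the same image under $\rho$.
\end{lem}

\begin{proof}
Single out one of the eight planes. Choose three of the other seven, with linear equations $u_1,u_2,u_3$. Choose a constant quadratic form $B$ vanishing on the normals of the remaining four, but not on the normal of the first plane. For any polynomial $\varphi$, the tensor $\varphi u_1u_2u_3B$ gives zero on the seven planes. On the first plane, the products $u_1u_2u_3$ so obtained span all binary cubics. Summing over $G$ proves the first statement.

Let $V$ be a vector field homogeneous of degree $m-1$. The tensor $x\otimes V+V\otimes x$ has trace $2\la x,V\ra$ and divergence $(m+3)V+x\dv V$. It follows that it is annihilated by $\cR$, and it is clearly annihilated by $\rho$. The map $V\mapsto(m+3)V+x\dv V$ is injective, as one sees by taking the divergence, and so it is bijective. We can therefore make $\dv T=0$ by adding such a tensor. Then $\cR(T)=0$ gives $\tr T=0$.
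\end{proof}

\begin{lem}\label{high}
Let $m\geq4$. Except for finitely many values of $c_1/c_2$, we have $\cR(\ker\rho)=\cP_m$ for all $n,n'$.
\end{lem}

\begin{proof}
For a diagonal tensor $b$ and a polynomial $f$ of degree $m$, we have $\cR(fb)=L_bf$, where
\[
L_b=\sum_i b_i\big((2m+4)x_i\partial_i-|x|^2\partial_i^2-(m+2)(m+3)\big).
\]
The quartic $U_n=\sum n_i^2x_i^4-2\sum_{i<j}n_in_jx_i^2x_j^2$ vanishes on $N^\perp$. Hence $\cR(\ker\rho)$ contains
\begin{equation}\label{span}
L_cf,\quad L_{c\wedge n'}(U_n\varphi),\quad L_{c\wedge n}(U_{n'}\varphi)\qquad (f\in\cP_m,\ \varphi\in\cP_{m-4}).
\end{equation}
Let $c,n,n'$ range over the complex projective plane, subject to $\sum c_i=\sum c_in_i=\sum c_in_i'=0$. The triples for which (\ref{span}) fails to span $\cP_m$ form an algebraic set. Its projection to the line $\sum c_i=0$ is either finite or the whole line. We assume the latter and seek a contradiction.

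Put $c^0=(1,-1,0)$ and $c^1=(1,1,-2)$. For $c=c^0+tc^1$ there is a linear form $\Lambda_t$ of norm one which annihilates (\ref{span}), for some unit vectors $n,n'$. By averaging over $G$, we regard $\Lambda_t$ as a $G$-invariant form on all polynomials of degree $m$. Then $f$ and $\varphi$ need not be invariant. Along a sequence $t\to0$, we get a limit $\Lambda\neq0$ which annihilates (\ref{span}) for $c=c^0$ and some nonzero $n=(p,p,q)$, $n'=(p',p',q')$. Moreover
\begin{equation}\label{pert}
L_{c^0}F=0\quad\Longrightarrow\quad\Lambda(L_{c^1}F)=0,
\end{equation}
because $0=\Lambda_t(L_cF)=t\Lambda_t(L_{c^1}F)$.

Write $w=x_1+ix_2$, $z=x_3$, $\Delta=\partial_1^2+\partial_2^2$, $\Box=\partial_1^2-\partial_2^2$ and
\[
D=(2m+4)(x_1\partial_1-x_2\partial_2)-|w|^2\Box .
\]
If $\chi(x_1,x_2)$ is a form of degree $m-s$, then
\begin{align*}
L_{c^0}(z^s\chi)&=z^sD\chi-z^{s+2}\Box\chi,\\
L_{(1,1,0)}(z^s\chi)&=-z^s\big((2m+4)(s+3)+|w|^2\Delta\big)\chi-z^{s+2}\Delta\chi,\\
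L_{(0,0,1)}(z^s\chi)&=-s(s-1)z^{s-2}|w|^2\chi\\
&\qquad+\big((2m+4)s-s(s-1)-(m+2)(m+3)\big)z^s\chi,\\
(\Delta D-D\Delta)\chi&=4(s+3)\Box\chi .
\end{align*}
We also have
\[
D(w^a\bar w^b)=2b(m+3-b)w^{a+1}\bar w^{b-1}+2a(m+3-a)w^{a-1}\bar w^{b+1}.
\]
So, on forms of even degree $2e\leq m$, the kernel and the cokernel of $D$ are one-dimensional, and both have parity $(-1)^e$ under $w\leftrightarrow\bar w$.

Let $r$ be the largest exponent such that $\Gamma(\chi):=\Lambda(z^r\chi)$ is not identically zero. By $G$-invariance $d=m-r$ is even, say $d=2e$, and $\Gamma$ has parity $(-1)^r$. Since $\Gamma\circ D=0$, we get $e\equiv r\pmod 2$. After scaling, $\Gamma$ vanishes on the monomials with odd exponents and
\[
\Gamma(w^{2i}\bar w^{2j})=(-1)^i\psi_i\psi_j,\qquad\psi_0=1,\quad\frac{\psi_{i+1}}{\psi_i}=\frac{2i+1}{r+2i+4}.
\]
The kernel of $D$ in degree $d$ is spanned by
\[
f_0=\sum_{i+j=e}(-1)^i\phi_i\phi_jw^{2i}\bar w^{2j},\qquad\phi_0=1,\quad\frac{\phi_{i+1}}{\phi_i}=\frac{r+2i+3}{2i+2}.
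\]

\medskip\noindent\textbf{Claim:} \emph{$r\geq4$ and $d\geq8$.}

Define $f_k=-\Delta f_{k-1}/(4k(r+k+2))$. The commutation rule gives $Df_k=\Box f_{k-1}$ by induction. Hence $F=\sum_kz^{r+2k}f_k$ satisfies $L_{c^0}F=0$.

If $r\geq2$ and $\chi$ has degree $d+2$, then
\[
\Lambda(z^{r-2}\chi)=\frac{\Gamma(\Delta\chi)}{4(r+1)}.
\]
Indeed, the difference of the two sides vanishes on the image of $D$, by $\Lambda\circ L_{c^0}=0$ and the commutation rule. It has parity $(-1)^e$, while the cokernel of $D$ in degree $d+2$ has the opposite parity.

Thus (\ref{pert}) reads
\begin{multline*}
0=\Gamma\Big(\big((2m+4)(d-2r)+2r(r-1)-|w|^2\Delta\big)f_0\\
+\frac{r(r-1)}{2(r+1)}\Delta(|w|^2f_0)-\frac{(r+1)(r+2)}{2(r+3)}|w|^2\Delta f_0\Big).
\end{multline*}
We have $\Delta(|w|^2f_0)=|w|^2\Delta f_0+4(d+1)f_0$, and $|w|^2\Delta$ multiplies $w^{2i}\bar w^{2j}$ by $16ij$. With $\pi_i=\phi_i\psi_i$, and sums taken over $i+j=e$, we obtain
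\begin{equation}\label{dioph}
(d+r+2)\Big(d-\frac{r(r+3)}{r+1}\Big)=\Big(1-\frac1{(r+1)(r+3)}\Big)\frac{\sum16ij\,\pi_i\pi_j}{\sum\pi_i\pi_j}.
\end{equation}
If $d\leq2$, the right side vanishes, so $(r,d)=(0,0)$ or $(1,2)$. This contradicts $m\geq4$. Hence $d\geq4$.

The ratio $\pi_{i+1}/\pi_i$ increases with $i$, so $\pi_i\pi_{e-i}$ decreases as $i(e-i)$ increases. By Chebyshev's sum inequality, the right side of (\ref{dioph}) is strictly less than the unweighted mean of $16ij$, which is $\frac23d(d-2)$. Now the left side minus $\frac23d(d-2)$ is an increasing function of $d>0$. It is nonnegative at $(r,d)=(0,4),(1,6),(2,4),(3,6)$. As $d\equiv2r\pmod4$, this excludes $r\leq3$. For $r\geq4$, equation (\ref{dioph}) gives $d>r+1$, and the same congruence gives $d\geq8$. The claim follows.

\medskip
We now use the other polynomials in (\ref{span}). Note that $c^0\wedge n'=(-q',-q',2p')$. We have $U_n=\frac14p^2(w^2+\bar w^2)^2+O(z^2)$, and $U_n=q^2z^4$ if $p=0$.

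If $p=p'=0$, we can take $U_n\varphi=z^r\chi$ for any $\chi$ of degree $d$. Then $\Gamma$ annihilates the image of $(2m+4)(r+3)+|w|^2\Delta$. This operator is invertible, so $\Gamma=0$, which is absurd.

Otherwise we may assume $p'\neq0$ by symmetry. Let $\chi=(w^2+\bar w^2)^2w\bar w^{d-7}$. Whether or not $p=0$, we can choose $\varphi$ with $U_n\varphi=z^{r+2}\chi+O(z^{r+4})$. Then $\Gamma(|w|^2\chi)=0$, that is
\[
\psi_1\psi_{e-1}-2\psi_2\psi_{e-2}+\psi_3\psi_{e-3}=0 .
\]
But $\psi_{i+1}/\psi_i$ is strictly increasing. So the sequence $\psi_i\psi_{e-i}$ is strictly log-convex, and hence strictly convex. This contradiction ends the proof.
\end{proof}

\subsection{The terms of low degree}\label{low}

In this subsection $(i,j,l)$ denotes a permutation of $(1,2,3)$, with sign $\epsilon_{ijl}$. Let $c_1<s'<s<c_2$. Put $\mu_i=\epsilon_{ijl}(c_j-c_l)/c_i$ and
\[
n_i=\mu_i(s'-c_i),\qquad n_i'=\mu_i(s-c_i),\qquad k_i=\mu_i(s-c_i)(s'-c_i).
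\]
The vectors $n$ and $n'$ are positive and form a basis of $c^\perp$. So there are $u,u'$ with $un+u'n'=(1,1,1)$. We write $\bar k=k_1+k_2+k_3$. Primed quantities are obtained by exchanging $n$ and $n'$.

Consider the tensors $T_0=c$, $T_1\in\cT_1$ and $T_2\in\cT_2$ given by
\[
(T_1)_{ii}=0,\quad(T_1)_{jl}=k_ix_i,\qquad(T_2)_{ii}=\sum_pa_{ip}x_p^2,\quad(T_2)_{jl}=b_ix_jx_l .
\]
The first two are TT, and $T_2$ is TT if and only if
\begin{equation}\label{tt}
\sum_pa_{pi}=0,\qquad2a_{ii}+b_j+b_l=0 .
\end{equation}
Let $\lambda=N_1N_2N_3$ and let $\Sigma$ be the sphere $2\la N,x\ra+\lambda|x|^2=0$. Its normal $\eta=N+\lambda x$ has constant length. Define $\Sigma'$ and $\eta'$ likewise.

\begin{lem}\label{cubic}
There is a TT tensor $T_2$, depending continuously on $(c,s,s')$, such that $(T_0+T_1+T_2)(\eta,\eta)=\Phi+O(|x|^4)$ on $\Sigma$ for a cubic form $\Phi$ on $N^\perp$, and likewise on $\Sigma'$. There is a continuous function $\Omega(c,s,s')$ such that
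\[
\cR(T_3)=20\,\Omega\,x_1x_2x_3
\]
for every $T_3\in\cT_3$ with $\rho(T_3)=(\Phi,\Phi')$. For each $c$ close to $(2,3,-5)$, the function $\Omega(c,\cdot,\cdot)$ takes both signs.
\end{lem}

\begin{proof}
Put $Y_i=\lambda N_ix_i$ and $t_i=Y_i/n_i$. Then $\eta_i=N_i(1+t_i)$, and the equation of $\Sigma$ is $\sum Y_i=-\frac12\sum Y_i^2/n_i$. Using $c_in_i=sn_i-k_i$, we find on $\Sigma$
\begin{align*}
(T_0+T_1)(\eta,\eta)&=\sum_ik_it_i(2t_j+2t_l-t_i)+2\bar k\,t_1t_2t_3,\\
\lambda^2T_2(\eta,\eta)&=\sum_{i,p}a_{ip}n_i(1+t_i)^2\frac{Y_p^2}{n_p}+2\sum_ib_iY_jY_l(1+t_j)(1+t_l).
\end{align*}
Set $\beta_i=b_i+n_i(k_j+k_l)$ and $\gamma_i=\beta_j+\beta_l-\beta_i$. The quadratic part of $\lambda^2(T_0+T_1+T_2)(\eta,\eta)$ equals $(\sum Y_i)(\sum\gamma_iY_i)$ provided
\begin{equation}\label{quad}
\sum_pn_pa_{pi}=n_i\gamma_i+k_in_jn_l .
\end{equation}
The system formed by (\ref{tt}), (\ref{quad}) and the primed version of (\ref{quad}) has a unique solution. Indeed, adding $u$ times (\ref{quad}) to $u'$ times its primed version turns the first condition in (\ref{tt}) into an equation giving $b_j+b_l-b_i$. This determines $b$. Each column of $(a_{ip})$ is then determined up to a multiple of $c$, and the second condition in (\ref{tt}) fixes this multiple.

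Collecting the cubic terms modulo $\sum Y_i$, we get
\[
\lambda^2\Phi=\sum_{i\neq j}Z_{ij}\frac{Y_iY_j^2}{n_j}+2\bar k\,Y_1Y_2Y_3,\qquad Z_{ij}=\beta_i-\beta_j+2(a_{ij}-a_{jj}+b_l).
\]

A tensor $T_3\in\cT_3$ has entries $(T_3)_{ii}=d_ix_1x_2x_3$ and $(T_3)_{jl}=x_i\sum_pe_{ip}x_p^2$. It satisfies
\begin{gather*}
\cR(T_3)=20\Big(\sum_{i\neq j}e_{ij}-\sum_id_i\Big)x_1x_2x_3,\\
\lambda^2T_3(N,N)=\frac{\la d,n\ra}{\lambda^2}Y_1Y_2Y_3+2\sum_{i,p}e_{ip}\frac{Y_iY_p^2}{n_in_p}.
\end{gather*}
The vector $v=n\wedge n'$ is a nonzero multiple of $c$, so we can define $\sigma\in\R^3$ by
\[
\sigma_jv_j+\sigma_lv_l=-un_jn_ln_i'-u'n_j'n_l'n_i .
\]
Put $\sigma'=-\sigma$. There is a unique linear form $\ell$ on the cubics modulo $\sum Y_i$ such that
\[
\ell(Y_1Y_2Y_3)=-u\lambda^2,\qquad\ell(Y_iY_j^2)=n_in_j\big(\tfrac12un_l+\epsilon_{ijl}\sigma_l\big).
\]
For $(i,j,l)$ cyclic it gives $\ell(Y_i^3)=-n_i(un_jn_l+\sigma_jn_l-\sigma_ln_j)$. The definition of $\sigma$ says exactly that $\ell(Y_i^3)/n_i^2+\ell'(Y_i'^3)/n_i'^2=0$. Therefore
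\[
\ell\big(\lambda^2T_3(N,N)\big)+\ell'\big(\lambda'^2T_3(N',N')\big)=\sum_{i\neq j}e_{ij}-\sum_id_i .
\]
So the formula for $\cR(T_3)$ holds with $\Omega=\omega+\omega'$, where
\[
\omega=\ell(\lambda^2\Phi)=\sum_{i\neq j}Z_{ij}\,n_i\big(\tfrac12un_l+\epsilon_{ijl}\sigma_l\big)-2\bar k\,u\,n_1n_2n_3 .
\]

These formulas remain continuous for $c_1\leq s'<s\leq c_2$. They are homogeneous of degree one in $k$ and of degree two in $(n,n')$, so we may rescale $k$ and $(n,n')$ by positive factors. For $c=(2,3,-5)$ and $s=3$ we obtain the following values. The numbers $Z_{ij}$ are listed in the order $12,32,21,31,13,23$.
\[
\begin{array}{c|c|c}
 &s'=2&s'=45/19\\ \hline
k&(0,0,12)&(20,0,160)\\
n,\ n'&(0,35,21),\ (60,0,24)&(35,35,35),\ (95,0,38)\\
u,\ u'&1/35,\ 1/60&1/35,\ 0\\
\sigma&(1/4,-1/6,1/2)&(3/4,-7/6,3/10)\\
b&(-60,90,570)&(-8400,-9450,-1050)\\
(a_{1p})&(-330,-170,78)&(5250,3150,-4514)\\
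(a_{2p})&(-495,-255,-63)&(49225,4725,-4411)\\
(a_{3p})&(825,425,-15)&(-54475,-7875,8925)\\
\beta&(-60,510,570)&(-2800,-3150,-350)\\
\beta'&(660,90,570)&(6800,-9450,-290)\\
Z&740,\ 1300,\ 1380,&-4900,\ -39200,\ 85500,\\
 &3120,\ -264,\ -276&-135900,\ -48228,\ -46272\\
Z'&1880,\ 1720,\ 240,&11000,\ -32840,\ 69600,\\
 &2400,\ 456,\ -696&-145440,\ -38688,\ -52632\\
\omega,\ \omega'&2940,\ 2160&-1303400,\ -3409360
\end{array}
\]
Thus $\Omega$ is positive at the first point and negative at the second. The last statement follows by continuity.
\end{proof}

\subsection{From formal to smooth solutions}

We call a function or a tensor \emph{flat} if it vanishes to infinite order at the origin.

\begin{lem}\label{flat}
Let $g$ be a smooth metric near $0\in\R^3$. Let $S_1,\dots,S_8$ be smooth surfaces through $0$, any three of which have independent normals there. If $A^\circ$ is flat on each $S_i$, then adding a suitable flat tensor to $g$ makes all the $S_i$ totally umbilic near $0$.
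\end{lem}

\begin{proof}
The curves $\gamma_{ij}=S_i\cap S_j$ have distinct tangent lines at $0$. Choose cut-off functions $\chi_{ij}$, homogeneous of degree zero and equal to one near these lines. We take them supported in disjoint double cones, so thin that near $0$ the cone around $\gamma_{ij}$ meets the other six surfaces only at $0$. The product of $\chi_{ij}$ and a flat tensor is smooth and flat. For each pair we use coordinates $(x,y,t)$ with $S_i=\{x=0\}$ and $S_j=\{y=0\}$.

Along $\gamma_{ij}$, the unit normals satisfy
\[
\partial_t\la N_i,N_j\ra=\la A_i^\circ\partial_t,N_j\ra+\la N_i,A_j^\circ\partial_t\ra,
\]
and this is flat. So we can make the angle constant along $\gamma_{ij}$ by adding to the entry $g^{xy}$ of the inverse metric the product of $\chi_{ij}$ and a flat function of $t$. Next add $\chi_{ij}\,x\,b(t)\,dy\,dt$ to $g$. Along $\gamma_{ij}$, this does not change the metric, and it changes the second fundamental form $I\!I_i$ of $S_i$ by a nonzero multiple of $b\,dy\,dt$. For a suitable flat $b$, the curve $\gamma_{ij}$ becomes a line of curvature of $S_i$. By the displayed formula it is then a line of curvature of $S_j$ too. We do this for all pairs.

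Now fix $i$, with the same defining function $x$ for all $j$. Adding $xh$ to $g$ adds $\frac12N_i(x)\,h|_{TS_i}$ to $I\!I_i$. Since $\gamma_{ij}$ is a line of curvature, $I\!I_i$ is equal, modulo a multiple of the induced metric, to
\[
B_j=\alpha\,dy^2+y\beta\,dy\,dt
\]
with $\alpha$ and $\beta$ flat. Let $B$ be a flat extension of the trace-free part of $I\!I_i$. Let $\chi$ be a cut-off function of degree zero, equal to one near $T_0S_i$, whose support meets each other $T_0S_j$ only inside the cone where $\chi_{ij}=1$. Extending functions on $S_i$ independently of $x$, take
\[
h=-\frac2{N_i(x)}\Big(\sum_j\chi_{ij}B_j+\chi\Big(1-\sum_j\chi_{ij}\Big)B\Big).
\]
Then $S_i$ is totally umbilic for $g+xh$.

Near $S_j$, for $j\neq i$, we have added a tensor of the form $\tilde\alpha\,dy^2+y\tilde\beta\,dy\,dt$. Let $a,b\in\{x,t\}$. On $S_j$, the entries $g_{ae}$ and the Christoffel symbols of the first kind $\Gamma_{e,ab}$ are unchanged for every index $e$. The row $(g^{ye})_e$ is only multiplied by a function. Hence $I\!I_j$ is only multiplied by a function, and the induced metric of $S_j$ is unchanged. So lines of curvature and umbilicity of the other surfaces are preserved, and we can treat $i=1,\dots,8$ in turn.
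\end{proof}

\subsection{Proof of Theorem \ref{eight}}

We need two facts. The first concerns the linearization $\mathcal C$ of the Cotton--York tensor at the Euclidean metric $g_0$. It is an $SO(3)$-equivariant operator with constant coefficients, homogeneous of order three. Every smooth TT tensor on $\R^3$ is in its image, see \cite{GG} and \cite{Be}. Taking homogeneous parts and averaging, every TT tensor in $\cT_m$ is $\mathcal C(h)$ for some $h\in\cT_{m+3}$, which we choose to depend linearly on it.

For the second, let $g=g_0+O(|x|^3)$ and let $S$ be a graph over its tangent plane at $0$. Say that $S$ \emph{has order $m$} if $A^\circ=O(|x|^{m+2})$, and let $a$ be the term of degree $m+2$ of $A^\circ$. By (\ref{general}), we then have $C(N,N)=O(|x|^m)$ on $S$, with leading term given by $d(\dv a)$. \emph{If this term vanishes, a unique correction of degree $m+4$ of the graph gives a surface of order $m+1$.}

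Indeed, a correction $\varphi$ changes $a$ by $\pm\Hess^\circ\!\varphi$. Write $a=\mathrm{Re}(\zeta\,dw^2)$ in a complex coordinate $w$. Up to constants, the two operators are $\varphi\mapsto\varphi_{ww}$ and $\zeta\mapsto\mathrm{Im}\,\zeta_{\bar w\bar w}$. The first is injective, the second is surjective, and their composition is zero. The three spaces have dimensions $m+5$, $2m+6$ and $m+1$, so the sequence is exact.

Now fix $c$ close to $(2,3,-5)$, outside the countable set of values excluded by Lemma \ref{high} for $m\geq4$. Let $(s,s')$ run over a compact segment in $\{c_1<s'<s<c_2\}$ at whose ends $\Omega$ has opposite signs. Take $h_{m+3}\in\cT_{m+3}$ with $\mathcal C(h_{m+3})=T_m$ for $m=0,1,2$, and put
\[
g=g_0+\varepsilon(h_3+h_4+h_5).
\]
Then $C=\varepsilon(T_0+T_1+T_2)+\varepsilon^2T_*+O(|x|^4)$, where $T_*$ is homogeneous of degree three and independent of $\varepsilon$.

The spheres $\Sigma$ and $\Sigma'$ have order $0$, and the leading term of $A^\circ$ on them is proportional to $\varepsilon$. Corrections of degree at least four do not affect the terms of degree at most two of $C(N,N)$, and these terms vanish by Lemma \ref{cubic}. So three successive corrections produce surfaces $S,S'$ of order $3$. The correction of degree four is proportional to $\varepsilon$. Hence, with normals of lengths $|N|$ and $|N'|$, the cubic terms of $C(N,N)$ on $S$ and $S'$ form a pair
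\[
\varepsilon(\Phi,\Phi')+\varepsilon^2(\Psi,\Psi'),
\]
where $\Psi,\Psi'$ are independent of $\varepsilon$ and continuous in $(s,s')$. By Lemma \ref{onto}, this pair is $\rho(T)$ for some $T\in\cT_3$, and we may choose $T$ so that
\[
\cR(T)=20(\varepsilon\Omega+\varepsilon^2\Omega_*)\,x_1x_2x_3
\]
with $\Omega_*$ continuous and independent of $\varepsilon$. For small $\varepsilon>0$ this vanishes at some point of the segment. We fix such an $\varepsilon$ and such a point.

We continue by induction on $m\geq3$. Suppose that $S$ and $S'$ have order $m$. The terms of degree $m$ of $C(N,N)$ on them are $\rho(T)$ for a TT tensor $T\in\cT_m$. For $m=3$ this follows from our choice and Lemma \ref{onto}, and for $m\geq4$ from Lemmas \ref{onto} and \ref{high}. Subtract from $g$ a tensor $h\in\cT_{m+3}$ with $\mathcal C(h)=T$. The surfaces still have order $m$, and the terms of degree $m$ now vanish. So we can correct them to order $m+1$.

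By Borel's theorem and averaging, we get a smooth $G$-invariant metric and two smooth surfaces on which $A^\circ$ is flat. We apply Lemma \ref{flat} to their eight images under $G$, and obtain eight totally umbilic surfaces through $0$.

It remains to check that $0$ is regular. There we have
\[
Q_2=\varepsilon\sum c_iN_i^2,\qquad Q_4=-2\varepsilon^2\sum_ik_i(c_j-c_l)N_j^2N_l^2,
\]
with $(i,j,l)$ cyclic. The conic is irreducible, and $Q_4$ does not vanish at its points with $N_1=0$, because $k_1\neq0$. So $0$ is regular, and by Theorem \ref{bound} there is no ninth surface. \qed

\section{An application}\label{s.appl}

In the presence of symmetries, Theorem \ref{class} can be made more precise.

\begin{prop}\label{two}
If an open set of type $(4)$ carries two linearly independent conformal Killing fields, then $k\leq2$.
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the plane spanned by the two fields. At each point $p$, the twist is a quadratic form $\omega_p$ on $\mathfrak a$. No nonzero $\xi\in\mathfrak a$ has vanishing twist on an open set, since otherwise the metric would be a conformal product near some regular point. So we may assume that $\omega_p\neq0$ for all $p$.

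The twist of a field $\xi\in\mathfrak a$ vanishes along any totally umbilic surface tangent to $\xi$. Indeed, where $\xi\neq0$ we may use the metric $g/|\xi|^2$. Differentiating $\la\xi,N\ra=0$ in the direction $N\wedge\xi$ and using (\ref{killing}) gives $\tau=0$.

The local flows of $\mathfrak a$ preserve each of the $k$ foliations, so they act on its one-dimensional local leaf space. Hence each leaf is tangent to some line of $\mathfrak a$. This line is null for $\omega_p$ along the leaf, and so it is unique. Each foliation thus defines a smooth map to the projective line of $\mathfrak a$, which is constant on its leaves and whose value at $p$ is a zero of $\omega_p$. If $k\geq3$, two of these maps agree on an open set. The two foliations are transverse, so this common map is locally constant. This gives a nonzero field with vanishing twist on an open set, a contradiction.
\end{proof}

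In a homogeneous 3-manifold, the open dense set of Theorem \ref{class} is the whole manifold, and Proposition \ref{two} applies. The value $k=2$ is attained. By \cite{MS}, for certain left-invariant metrics on $\widetilde{\mathrm{SL}}_2(\R)$, the totally umbilic surfaces are exactly the pieces of leaves of two totally geodesic foliations.

We finish by recovering two results of \cite{ST}. In $\mathbb M^3(\kappa,\tau)$, the vertical field $\xi$ satisfies (\ref{killing}) with $\tau$ constant, and $P+(\kappa-4\tau^2)\,\xi\otimes\xi$ is a constant multiple of $g$. Hence
\[
C=\tau(\kappa-4\tau^2)(3\,\xi\otimes\xi-g).
\]
If $\tau(\kappa-4\tau^2)\neq0$, then by (\ref{axial}) the polynomials $Q_2$ and $Q_4$ are nonzero multiples of $2\nu^2-|v|^2$ and $\nu^2|v|^2$. They have no common real zero other than the origin, so there are no totally umbilic surfaces.

The metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$ of $Sol$ is conformal to $dx^2+ds^2+s^4dy^2$, where $s=e^{-z}$. It is of type (3). So every totally umbilic surface of $Sol$ is a piece of a surface invariant under the translations in $x$ or under those in $y$.

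\begin{rem}
The eight surfaces of Theorem \ref{eight} are not claimed to be leaves of totally umbilic foliations. We do not know whether type (4) occurs with $k\geq3$. By Proposition \ref{two}, such an example would have at most one conformal Killing field, up to a constant factor.
\end{rem}

\end{document}
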